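# Frobenius structures on double Hurwitz spaces from the residue theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Romano's theorem that double Hurwitz spaces carry Frobenius structures of dual type, including its conformal and tri-hamiltonian cases. The residue theorem writes each metric as a constant quadratic form in the differentials of $n+2$ functions, where $n$ is the dimension. These differentials satisfy two linear relations, so nondegeneracy forces $n$ of the functions to be flat coordinates. The proof uses no primary differentials, bilinear pairing, Bergman kernel or Rauch formula.

## 1. The theorem

### Setting

The definitions are those of Romano [R]. Fix partitions $\mu=(m_1,\dots,m_K)$ and $\nu=(n_1,\dots,n_L)$ of the same integer. A partition is *trivial* if all its parts equal $1$.

A point of the double Hurwitz space $\mathcal M$ consists of a curve $C$ of genus $\gamma$, a symplectic homology basis $a_\alpha,b_\alpha$, and a function $\lambda$ with divisor $\sum m_az_a-\sum n_bp_b$. The remaining critical points $P_1,\dots,P_n$ of $\lambda$ are required to be simple. Here $n=2\gamma-2+K+L\ge1$, and the values $u_i=\lambda(P_i)\ne0$ are local coordinates on $\mathcal M$. Vector fields on $\mathcal M$, such as $\partial_i=\partial/\partial u_i$, act on objects on the curve at fixed $\lambda$.

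A *horizontal differential* is a holomorphic family $\phi$ of holomorphic differentials on $C\setminus\{z_a,p_b\}$ with the property (H) below. It may be multivalued, with branches differing by Laurent polynomials in $\lambda$ times $d\lambda$.

> **(H)** Each $\partial_i\phi$ is a single-valued meromorphic differential on $C$, with no pole other than $P_i$, no residue, and zero $a$-periods.

It is *covariantly constant* if all $\partial_i\phi$ vanish. We write $\equiv$ for equality modulo covariantly constant differentials.

Fix a horizontal $\phi$. Near $P_i$ write
$$\tau=\sqrt{\lambda-u_i},\qquad \phi=(\phi_i+O(\tau))\,d\tau,\qquad \eta_i=\tfrac12\phi_i^2 .$$
As in [R], we work where all $\eta_i\neq0$. For a nonzero polynomial $q(\lambda)$ of degree at most $2$, define a metric and a product wherever all $q(u_i)\ne0$:
$$G_q=\sum_i\frac{\eta_i}{q(u_i)}\,du_i^2,\qquad \partial_i\circ_q\partial_j=\frac{\delta_{ij}}{q(u_i)}\,\partial_i .$$
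Romano's metrics are $\eta=G_1$, $g=G_\lambda$ and $\tilde\eta=G_{\lambda^2}$. His products $\cdot$ and $\star$ are $\circ_1$ and $\circ_\lambda$, with units $e=\sum\partial_i$ and $E=\sum u_i\partial_i$. The vector fields $D_e=\partial_\lambda+e$ and $D_E=\lambda\partial_\lambda+E$ act on differentials by Lie derivative.

A *Frobenius structure* is a flat metric together with a commutative, associative, unital product. The multiplication operators $\Phi_X$ must be self-adjoint, and $\nabla+z\Phi$ must be flat for all $z\in\mathbb C$, where $\nabla$ is the Levi-Civita connection. There are three types, each with a *charge* $d$.

* **Dual type.** The covariant derivative of the unit is $\frac{1-d}2\,\mathrm{Id}$. Equivalently, the unit sends each flat coordinate $x$ to $\frac{1-d}2x+\mathrm{const}$. The constant, left implicit in [R], can be absorbed into $x$ if $d\ne1$.
* **Conformal.** The unit is flat, and there is a vector field $E$ with $\nabla E$ parallel and diagonalizable. The operator $\hat\mu=1-\frac d2-\nabla E$ is traceless, and $\partial_z+\Phi_E-\hat\mu/z$ commutes with every $\nabla_X+z\Phi_X$.
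* **Tri-hamiltonian.** The structure is conformal, and $\hat\mu$ has just two eigenvalues $\pm d/2$, each of multiplicity $n/2$.

The *almost dual* [D2] of a conformal structure has metric $\eta(X,\Phi_E^{-1}Y)$ and product $\Phi_E^{-1}X\cdot Y$. Two flat metrics form a *flat pencil* if every nondegenerate linear combination of their inverses is flat and has the corresponding linear combination of contravariant Christoffel symbols.

**Theorem** ([R, Theorems 1 and 2]).

**(A)** *The metric $g$ is flat. If $\mu$ is trivial then $\eta$ is flat, and if $\nu$ is trivial then $\tilde\eta$ is flat. Whenever two of these metrics are flat, they form a flat pencil.*

**(B)** *Suppose that $D_E\phi\equiv w\phi$, where $w=\frac{1-d}{2}$.*

1. *$(g,\star)$ is a semisimple Frobenius structure of dual type and charge $d$.*
2. *If $\mu$ is trivial and $D_e\phi\equiv0$, then $(\eta,\cdot)$ is a semisimple conformal Frobenius structure of charge $d$, with almost dual $(g,\star)$.*
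3. *If $\nu$ is also trivial, this conformal structure is tri-hamiltonian.*

### Previous proofs

Romano follows Dubrovin's construction for ordinary Hurwitz spaces [D1, Lecture 5]. He lists eleven families of horizontal differentials, defines a pairing on them using principal-value integrals, and finds the kernels of three operators. The key identities for these differentials, and all of (B2), are referred to Dubrovin. Krichever [K] gave a related construction for Abelian integrals, which Fedorov [F] recast using $\mathcal D$-modules.

The shortest earlier route to flatness that we know is due to Kokotov and Korotkin [KK]. It identifies the rotation coefficients with values of the Bergman kernel, and verifies the Darboux–Egoroff equations through Rauch's variational formulas. Shramchenko [S] and Rejeb [Re] obtain the Frobenius structures by building the primary differentials from that kernel, and Rejeb also treats $g$ on double Hurwitz spaces. For trivial $\mu$, Ma [Ma] recently replaced the pairing by a Cauchy-kernel calculus. He identifies the tangent space with the span of the primary differentials by a dimension count.

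### What is new

The theorem is Romano's, and our contribution is the proof. The approaches above first construct auxiliary objects on the curve: a basis of differentials, a kernel, or a direct image. We use only a primitive $f$ of $\phi(u)-\phi(u^0)$, where $u^0$ is a base point.

* The subtraction removes all singularities and monodromy of $\phi$. So we need no principal values and no classification of the possible $\phi$.
* We apply the residue theorem directly to the square of a variation of $f$. Counting the poles of $d\lambda/q(\lambda)$ then replaces the construction of $n$ independent differentials. One argument covers all three metrics and their pencils.
* The resulting flat coordinates diagonalize $\nabla E$. This gives a proof of Dubrovin's case (B2) as well.

From the global theory of a curve we use only the standard dissection, the residue theorem, and the fact that a differential has degree $2\gamma-2$. No existence theorem for differentials is needed.

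Residue computations on the cut curve, and the flat coordinates themselves, go back to Dubrovin and Krichever. The tensor calculations in §§4–5 are standard (compare [D1, Lecture 3]) and are included in full. The last argument of §6 is an instance of a result of Mokhov [Mo], which we reprove.

## 2. One function

Call $q$ *allowed* if

* $q(0)=0$ whenever $\mu$ is nontrivial, and
* $\deg q\le1$ whenever $\nu$ is nontrivial.

Thus $\lambda$ is always allowed, $1$ is allowed if $\mu$ is trivial, and $\lambda^2$ is allowed if $\nu$ is trivial. Nonzero linear combinations of allowed polynomials are allowed.

All our assertions are local. Fix an allowed $q$ and a point $u^0$ with all $q(u_i^0)\ne0$, and put
$$\theta=\frac{d\lambda}{q(\lambda)} .$$
On $\mathbb P^1$ this differential has no zeros. It has a pole at $0$, or at $\infty$, whenever the cover is ramified over that point. So on $C$ its only zeros are the simple zeros $P_1,\dots,P_n$. The orders $r_Q$ of its poles $Q\in C$ therefore satisfy
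$$\sum_Q r_Q=n+2-2\gamma=K+L\ \ge2. \tag{1}$$

Remove from $C$ small disjoint discs $\Delta_i\ni P_i$, where $\Delta_i$ is a component of $\{|\lambda-u^0_i|<\varepsilon\}$ whose closure avoids the points $z_a,p_b,Q$. As $u$ varies in a small polydisc about $u^0$, the cover changes only inside these discs. Their complement $C^\circ$, together with $\lambda$ and $\theta$ on it, is independent of $u$.

Represent the $a$-cycles by disjoint simple closed curves in $C^\circ$ avoiding $z_a,p_b,Q$. Cutting $C$ along them gives a sphere with $2\gamma$ holes. Call it $\Sigma$, with $\partial\Sigma=\sum(a_\alpha^+-a_\alpha^-)$. For a meromorphic differential $\psi$ on $\Sigma$ without poles on the boundary, the residue theorem reads
$$\sum\operatorname{Res}\psi=\frac1{2\pi\mathrm i}\sum_\alpha\oint_{a_\alpha}(\psi^+-\psi^-). \tag{2}$$

Integrate (H) along the segment from $u^0$ to $u$. This shows that $\phi(u)-\phi(u^0)$, with branches matched by continuity in $u$, is single-valued and holomorphic on all of $C^\circ$, including the points $z_a,p_b$. It also shows that its periods along the $a_\alpha$ and the $\partial\Delta_i$ vanish. Choose a pole $Q_0$ of $\theta$. Then
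$$f(u,P)=\int_{Q_0}^P\bigl(\phi(u)-\phi(u^0)\bigr)$$
is single-valued and holomorphic on the planar surface $\Sigma\setminus\bigcup\Delta_i$, and holomorphic in $u$. Its jump $f^+-f^-$ is constant along each $a_\alpha$.

The function $\partial_if$ is a primitive of $\partial_i\phi$. By (H) it extends meromorphically to $\Sigma$, with no pole other than $P_i$. Near $P_i$, the differential $\phi$ has the primitive $\phi_i\tau+O(\tau^2)$, and $\partial_j\tau=-\delta_{ij}/(2\tau)$. Hence, at $P_i$,
$$\partial_if=-\frac{\phi_i}{2\tau}+O(1),\qquad 
\partial_jf=(\partial_jf)(P_i)+(\partial_j\phi_i)\,\tau+O(\tau^2)\quad(j\ne i). \tag{3}$$
The same local computation shows that a covariantly constant differential vanishes at every $P_i$.

## 3. Flatness

At each pole $Q$ of $\theta$, choose a local coordinate $\xi$ centred at $Q$ and independent of $u$. The numbers $c_{Q,k}=\operatorname{Res}_Q\xi^k\theta$ are constants, and $c_{Q,r_Q-1}\ne0$. Define functions $t_{Q,k},A_\alpha,B_\alpha$ of $u$ by
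$$f=\sum_{k=0}^{r_Q-1}t_{Q,k}\,\xi^k+O(\xi^{r_Q}),\qquad
A_\alpha=\frac1{2\pi\mathrm i}\oint_{a_\alpha}(f^++f^-)\,\theta,\qquad
B_\alpha=(f^+-f^-)\big|_{a_\alpha}.$$
By (1), there are $n+2$ of them.

**Proposition 1.** *If $q$ is allowed, then $G_q$ is flat, and $n$ of these functions are flat coordinates.*

*Proof.* Let $X$ be a tangent vector to $\mathcal M$. Near $P_i$ we have $\theta=2\tau\,d\tau/q(u_i+\tau^2)$, so (3) gives
$$\operatorname{Res}_{P_i}(Xf)^2\theta=\frac{\eta_i}{q(u_i)}\,(Xu_i)^2 .$$
These residues add up to $G_q(X,X)$. Along $a_\alpha$ we have $(Xf^+)^2-(Xf^-)^2=XB_\alpha\cdot X(f^++f^-)$. So (2), applied to $\psi=(Xf)^2\theta$, says that
$$\boxed{\;G_q=\sum_\alpha dA_\alpha\,dB_\alpha-\sum_Q\ \sum_{k,l<r_Q}c_{Q,k+l}\;dt_{Q,k}\,dt_{Q,l}\;} \tag{4}$$

Two of the functions can be eliminated. First, $t_{Q_0,0}=0$. Second, $\psi=(Xf)\,\theta$ has no pole at any $P_i$, so (2) gives a relation with constant coefficients:
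$$\sum_Q\sum_{k<r_Q}c_{Q,k}\,dt_{Q,k}=\sum_\alpha\Bigl(\frac1{2\pi\mathrm i}\oint_{a_\alpha}\theta\Bigr)dB_\alpha . \tag{5}$$
Since $\sum r_Q\ge2$, some pair $(Q,r_Q-1)$ differs from $(Q_0,0)$. Solve (5) for the corresponding $dt_{Q,r_Q-1}$.

Now (4) reads $G_q=\sum S_{kl}\,dx_k\,dx_l$, where $S$ is constant and $x_1,\dots,x_n$ are the remaining functions. In the coordinates $u_i$, the matrix of $G_q$ is thus $J^{T}SJ$, with $J=(\partial x_k/\partial u_i)$ a square matrix. Since $G_q$ is nondegenerate, $J$ is invertible. So the $x_k$ are coordinates in which $G_q$ is constant. ∎

## 4. The product and the unit

**Proposition 2.** *The form $\sum\eta_i\,du_i$ is closed. If $q$ is allowed, then $(G_q,\circ_q)$ is a semisimple Frobenius structure.*

*Proof.* For $i\ne j$, apply (2) to $\psi=(\partial_if)\,\partial_j\phi$. The right side vanishes, since $\psi^+-\psi^-=(\partial_iB_\alpha)\,\partial_j\phi$ and $\partial_j\phi$ has zero $a$-periods. By (3), the residues at $P_i$ and $P_j$ are $-\frac12\phi_i\,\partial_j\phi_i$ and $\frac12\phi_j\,\partial_i\phi_j$. Hence $\partial_j\eta_i=\partial_i\eta_j$.

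Put $dv_i=du_i/q(u_i)$ and $H_i=\sqrt{q(u_i)\eta_i}$. Then $\sigma_i=H_i\,dv_i$ is an orthonormal coframe. In the dual frame $\Phi=\operatorname{diag}(dv_1,\dots,dv_n)$, so the product is semisimple and each $\Phi_X$ is self-adjoint. For $i\ne j$ the quantity
$$\beta_{ij}=\frac1{H_j}\frac{\partial H_i}{\partial v_j}=\frac{q(u_i)\,q(u_j)\,\partial_j\eta_i}{2H_iH_j}$$
is symmetric in $i,j$. The matrix $\omega_{ij}=\beta_{ij}(dv_i-dv_j)$, with $\omega_{ii}=0$, is therefore skew. It satisfies $d\sigma_i+\sum_j\omega_{ij}\wedge\sigma_j=0$, so it is the Levi-Civita connection matrix.

This connection is flat by Proposition 1, and $d\Phi=\Phi\wedge\Phi=0$. Hence the curvature of $\nabla+z\Phi$ has entries
$$z\,(\omega\wedge\Phi+\Phi\wedge\omega)_{ij}=z\,\omega_{ij}\wedge(dv_j-dv_i)=0. \qquad ∎$$

**Proof of (B1).** Near $P_i$ we have $D_E\tau=\tau/2$ and $D_e\tau=0$. So the leading coefficients of $D_E\phi$ and $D_e\phi$ at $P_i$ are $E\phi_i+\frac12\phi_i$ and $e\phi_i$. Covariantly constant differentials vanish at $P_i$, so
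$$D_E\phi\equiv w\phi\ \Longrightarrow\ E\eta_i=(2w-1)\eta_i\ \Longrightarrow\ \mathcal L_Eg=2w\,g,$$
$$D_e\phi\equiv0\ \Longrightarrow\ e\eta_i=0\ \Longrightarrow\ \mathcal L_e\eta=0 .$$
For any metric $G$ and vector field $V$, Koszul's formula gives
$$2G(\nabla_XV,Y)=(\mathcal L_VG)(X,Y)+d\bigl(G(V,\cdot)\bigr)(X,Y).$$
The form $g(E,\cdot)=\eta(e,\cdot)=\sum\eta_i\,du_i$ is closed. Therefore
$$D_E\phi\equiv w\phi\ \Longrightarrow\ \nabla^{g}E=w\,\mathrm{Id},\qquad\qquad D_e\phi\equiv0\ \Longrightarrow\ \nabla^{\eta}e=0. \tag{6}$$
The first implication, together with Proposition 2 for $q=\lambda$, proves (B1). ∎

## 5. The conformal and tri-hamiltonian cases

**Proof of (B2).** Take $q=1$ and $\nabla=\nabla^\eta$. By Proposition 2 and (6), $(\eta,\cdot)$ is a semisimple Frobenius structure with flat unit. In the frame $\partial_i$ we have $\Phi_E=\operatorname{diag}(u_i)$, so the formulas for the almost dual give $(g,\star)$. It remains to check the axioms for $E$.

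*The operator $\nabla E$.* The poles of $\theta=d\lambda$ are the points $p_b$, of orders $n_b+1$. Choose $Q_0=p_1$, and choose $\xi=\lambda^{-1/n_b}$ at $p_b$, so that $\lambda\partial_\lambda=-\frac1{n_b}\xi\partial_\xi$ there. By the proof of Proposition 1, flat coordinates are given by
$$A_\alpha,\quad B_\alpha,\quad t_{p_b,k}\ \ (0\le k\le n_b),\qquad\text{omitting } t_{p_1,0}\text{ and }t_{p_1,n_1}.$$

Consider the function $\kappa=(D_E-w)f$. Its differential along the curve is $(D_E-w)\phi-(D_E-w)\bigl(\phi(u^0)\bigr)$. The first term is independent of $u$ by hypothesis, and the second because $\phi(u^0)$ is. Also $\kappa$ vanishes at $p_1$, since $f$ and the vector field $\lambda\partial_\lambda$ vanish there for all $u$. Thus
$$Ef=wf-\lambda\partial_\lambda f+\kappa,\qquad\text{with $\kappa$ independent of $u$.}$$
Take Taylor coefficients, jumps and $a$-integrals in this identity. The function $\lambda\partial_\lambda f$ has no jump, and $\oint\lambda\,df^\pm=-\oint f^\pm d\lambda$. So, up to additive constants,
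$$E\,t_{p_b,k}=\Bigl(w+\frac k{n_b}\Bigr)t_{p_b,k},\qquad EB_\alpha=wB_\alpha,\qquad EA_\alpha=(w+1)A_\alpha .$$
Hence $\nabla E$ is constant and diagonal in these flat coordinates. The eigenvalues of $\hat\mu=w+\frac12-\nabla E$ are
$$\pm\tfrac12\quad(\text{each }\gamma+L-1\text{ times}),\qquad \tfrac12-\tfrac k{n_b}\quad(1\le b\le L,\ 0<k<n_b). \tag{7}$$
Their sum is zero, so the charge is $d$.

*The extension in $z$.* Since $\hat\mu$ is parallel and $[\Phi_X,\Phi_E]=0$,
$$\bigl[\nabla_X+z\Phi_X,\ \partial_z+\Phi_E-\hat\mu/z\bigr]=(\nabla_X\Phi)_E+\Phi_{\nabla_XE}+[\Phi_X,\nabla E]-\Phi_X .$$
Flatness of $\nabla+z\Phi$ gives $(\nabla_X\Phi)_E=(\nabla_E\Phi)_X$. After this substitution, the first three terms are the expression for $(\mathcal L_E\Phi)_X$ in a torsion-free connection. Finally $\mathcal L_E\Phi=\Phi$, because $\Phi=\sum du_i\otimes du_i\otimes\partial_i$. So the commutator vanishes. ∎

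**Proof of (B3).** If every $n_b=1$, then (7) consists of $\pm\frac12$, each with multiplicity $n/2$. Since $e$ is flat, $\nabla_eE=[e,E]=e$, and so $\hat\mu e=-\frac d2e$. Hence $d=\pm1$, and the two eigenvalues are $\pm d/2$. ∎

## 6. Flat pencils

**Proof of (A).** The flatness assertions are Proposition 1 for $q=1,\lambda,\lambda^2$.

The inverse metric $G_q^{ii}=q(u_i)/\eta_i$ is linear in $q$. So are the contravariant Christoffel symbols $\Gamma^{ij}_k=-G_q^{ii}\,\Gamma^j_{ik}$, since the only ones that can be nonzero are
$$\Gamma^{ii}_k=\frac12\,\partial_k\frac{q(u_i)}{\eta_i},\qquad 
\Gamma^{ij}_j=-\Gamma^{ji}_j=-\frac{q(u_i)\,\partial_i\eta_j}{2\eta_i\eta_j}\quad(i\ne j).$$
If $q$ and $\tilde q$ are allowed, so are their nonzero linear combinations. Proposition 1 then shows that $G_q$ and $G_{\tilde q}$ form a flat pencil.

The wording of (A) also covers a metric that happens to be flat although its polynomial is not allowed, as when $n=1$. So let $q\ne\tilde q$ be any two of $1,\lambda,\lambda^2$ with $G_q$ and $G_{\tilde q}$ flat. For a $1$-form $\rho$, let $\nabla^\rho$ denote covariant differentiation of $1$-forms along the dual vector $\rho^\sharp$. By the formulas above, $\nabla^\rho$ is linear in the polynomial. So the curvature operator
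$$R(\rho^\sharp,\sigma^\sharp)=[\nabla^\rho,\nabla^\sigma]-\nabla^{\nabla^\rho\sigma-\nabla^\sigma\rho}$$
is homogeneous quadratic in the polynomial. It vanishes for $q$ and for $\tilde q$, so for $q+s\tilde q$ it equals $sN$, with $N$ independent of $s$.

Curvature operators are skew. Thus $N$ is skew for $G_q^{-1}+sG_{\tilde q}^{-1}$ for all small $s\neq0$, and hence for both metrics. It therefore commutes with their ratio $\operatorname{diag}\bigl(\tilde q(u_i)/q(u_i)\bigr)$, whose entries are distinct on a dense set. So $N$ is diagonal and skew, which gives $N=0$. ∎

This completes the proof of the theorem.

## 7. An example

For $q=\lambda$ all poles of $\theta$ are simple, and (4) becomes
$$g=\sum_\alpha dA_\alpha\,dB_\alpha+\sum_b n_b\,(dt_{p_b,0})^2-\sum_a m_a\,(dt_{z_a,0})^2 .$$
Take $\lambda=y\prod_{a=1}^3(y-e^{x_a})$ on $\mathbb P^1$, with $\phi=dy/y$ and $Q_0=\infty$. Then $f=\log\bigl(y(u)/y(u^0)\bigr)$, computed at fixed $\lambda$. Up to constants, $f$ equals $x_a$ at the zero $y=e^{x_a}$, and $-\sum x_a$ at $y=0$. Hence
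$$g=-\sum_a dx_a^2-\Bigl(\sum_a dx_a\Bigr)^2 .$$
In the coordinates $4x_1,\ x_2-x_1,\ x_3-x_1$, this is the matrix found in [R, §4.1].
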